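\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nonstandard Hulls and Banach-Lie Groups]{Nonstandard Hulls and a Metric Characterization of Banach-Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

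\begin{abstract}
We characterize Banach-Lie groups, with arbitrary model space, among all topological groups, assuming neither a chart nor a Lie algebra. The main step is a version of Gleason's commutator estimate in which a nonstandard hull takes the place of Haar measure. We deduce an analog of Pestov's local theorem for topological groups. We also deduce that a group with Gleason's escape property is a Lie group if it is locally bi-Lipschitz equivalent to a Banach space with the Radon-Nikod\'ym property, and we show that this fails for $L^1$. Along the way we prove that smoothness can be weakened to a Lipschitz condition in the definition of a complete locally exponential Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Nonstandard hulls entered infinite-dimensional Lie theory with the following local theorem of Pestov \cite{P}.

\begin{thm}[Pestov]
A Banach-Lie algebra is enlargeable if it has a directed family of closed enlargeable subalgebras, with dense union, such that the exponential maps of the corresponding simply connected groups are injective on balls of a common radius.
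\end{thm}

\noindent Goldbring \cite{Go} extended the construction to locally exponential Lie algebras. The difficulty there is that a hull inherits estimates but need not inherit smoothness, and he meets it with hypotheses on all derivatives of the multiplication. In both papers a smooth local group is given from the start. We ask here which estimates force a group to be smooth. This is Hilbert's fifth problem in infinite dimensions.

\medskip

\noindent By a \textbf{metric group} we mean a topological group $G$ with a compatible left-invariant metric $d$, and we write $|g|:=d(1,g)$. It has the \textbf{escape property} with constant $L\geq 1$ if, for all $g\in G$ and $n\geq 1$,
$$n|g|\leq 1/L \quad\Longrightarrow\quad n|g|\leq L|g^n|.$$
This is a quantitative form of having no small subgroups. Rosendal \cite{R} showed that the metrics with this property are exactly the \textit{minimal} ones. In particular, any two of them are bi-Lipschitz equivalent near $1$, so their local geometry depends only on the topological group. If $G$ is locally compact, then convolution with respect to Haar measure turns the escape property into the estimate $d(gh,hg)\leq C|g||h|$, and it follows that $G$ is a Lie group. This is the core of Gleason's work \cite{Gl}, as presented in \cite{T}.

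\medskip

\noindent Without local compactness, Birkhoff \cite{B} and Enflo \cite{E1} obtained Lie structures from differentiability assumptions in a Banach chart. Enflo \cite{E2} also treated commutative groups under a roundness assumption; see \cite[Chapter 17]{BL}. Rosendal \cite{R} constructed one-parameter subgroups in complete groups with the escape property and enough square roots. The escape property alone does not give the commutator estimate (Example \ref{X:scl}). We show that what is missing is a supply of paths with a very weak regularity property.

\medskip

\noindent A \textbf{path} is a Lipschitz map $\gamma:[0,1]\to G$, extended to $\R$ by constants. For $\e>0$ put $\gamma_\e(t):=\gamma(t)^{-1}\gamma(t+\e)$. We call $\gamma$ \textbf{straight} if
$$\int_\R d\big(\gamma_\e(t),\gamma_\e(t+\e)\big)\,dt=o(\e) \qquad (\e\to 0).$$
No rate of convergence is required. A subgroup $G_0$ of $G$ \textbf{has enough straight paths}, with constant $L$, if there is a set $\cP$ of straight paths in $G_0$ such that:
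\begin{itemize}
\item $\cP$ is a group under pointwise multiplication and contains the constant paths in $G_0$;
\item for each $g\in G_0$ with $|g|\leq 1/L$ there is $\gamma\in\cP$ with $\gamma(0)=1$, $\gamma(1)=g$ and $\Lip(\gamma)\leq L|g|$.
\end{itemize}

\begin{thm}\label{T:main}
A topological group is a Banach-Lie group if and only if it has a complete compatible left-invariant metric with the escape property for which some dense subgroup has enough straight paths.
\end{thm}

\noindent Straightness is often automatic. The first consequence has the form of Pestov's theorem, except that the ambient object is only a topological group. Recall that the Banach spaces with the Radon-Nikod\'ym property (RNP) include all reflexive spaces and all separable dual spaces.

\begin{cor}\label{C:local}
Let $G$ be a complete metric group with the escape property. Suppose that $\cH$ is a directed family of subgroups and $L\geq 1$ is a constant such that:
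\begin{enumerate}
\item $\bigcup\cH$ is dense in $G$;
\item each $H\in\cH$ has a neighborhood of $1$ which admits a bi-Lipschitz embedding into a Banach space with the RNP;
\item each $g\in\bigcup\cH$ with $|g|\leq 1/L$ is joined to $1$, inside some member of $\cH$, by a path of length at most $L|g|$.
\end{enumerate}
Then $G$ is a Banach-Lie group.
\end{cor}

\noindent The space and the distortion in (2) may depend on $H$. For example, $\cH$ may consist of finite-dimensional Lie groups. Taking $\cH=\{G\}$ gives the following.

\begin{cor}\label{C:rnp}
A metric group with the escape property is a Banach-Lie group if a neighborhood of $1$ is bi-Lipschitz equivalent to an open subset of a Banach space with the RNP.
\end{cor}

\noindent Straight paths can also be made from one-parameter subgroups, that is, continuous homomorphisms $\R\to G$. This gives a second description of the whole class of Banach-Lie groups.

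\begin{cor}\label{C:ops}
A complete metric group $G$ with the escape property is a Banach-Lie group if and only if:
\begin{enumerate}
\item for each neighborhood $W$ of $1$, the points $X(1)$, where $X$ is a one-parameter subgroup with $X([0,1])\subseteq W$, form a neighborhood of $1$;
\item $d(X(t)Y(t),Y(t)X(t))=o(t)$ as $t\to 0$, for each pair $X,Y$ of one-parameter subgroups.
\end{enumerate}
\end{cor}

\noindent The hypothesis on the Banach space in Corollary \ref{C:rnp} cannot be omitted, even for commutative groups. Hence straightness cannot be omitted from Theorem \ref{T:main} either.

\begin{thm}\label{T:L1}
There is a commutative metric group $K$, satisfying $|ng|=n|g|$ for all $g\in K$ and $n\geq 1$, which is bi-Lipschitz equivalent to $L^1[0,1]$ and has no nontrivial one-parameter subgroup.
\end{thm}

\noindent Here is an outline of the proof of Theorem \ref{T:main}. Infinitesimal increments of paths in $\cP$ commute in the mean. In a suitable nonstandard hull they therefore span a Banach space, on which the group acts by conjugation. The escape property keeps the spectra of these operators away from $-1$, and a theorem of Gelfand then yields the commutator estimate. From there we construct exponential coordinates in which the multiplication is Lipschitz. Finally we show that such a multiplication is smooth. This last step (Theorem \ref{T:smooth}) is valid in the locally convex setting of \cite{Go}. We do not address the extension of Pestov's theorem itself to that setting.

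\medskip

\noindent Only elementary nonstandard analysis is used, in a countably saturated extension. For infinite-dimensional Lie theory we refer to \cite{N}. We write $B_\delta:=\{g\in G \mid |g|\leq\delta\}$. Unless otherwise stated, $A\lesssim B$ means $A\leq CB$ with $C$ depending only on $L$. A number is \textit{small} if it is less than a suitable positive constant depending only on $L$, and an element $g$ is small if $|g|$ is.

\section{Groups with the Escape Property}

\noindent In Sections 2--4, $G$ is a metric group with the escape property with constant $L$. We put $r:=1/(2L^2)$ and $\Lambda:=8L$. The first lemma is standard (see \cite{R,T}), and we include the proof to keep track of the constants.

\begin{lemma}\label{L:basic}
\
\begin{enumerate}
\item[(a)] If $g,g^2,\ldots,g^n\in B_r$, then $n|g|\leq 1/L$, and hence $n|g|\leq L|g^n|$.
\item[(b)] If $|x|\leq r/4$, then $|xhx^{-1}|\leq \Lambda|h|$ for all $h\in G$.
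\item[(c)] If $\sum_i|a_i|\leq r/4$, then $d(a_1\cdots a_n,b_1\cdots b_n)\leq\Lambda\sum_i d(a_i,b_i)$.
\item[(d)] For each compact $S\subseteq G$ there are $\delta,C>0$ such that $|xhx^{-1}|\leq C|h|$ for all $x\in S$ and $h\in B_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (a) fails, and let $m$ be the largest integer with $m|g|\leq 1/L$. Then $1\leq m<n$ and $m|g|>1/(2L)$. So $|g^m|>r$, a contradiction.

Now suppose $xB_\delta x^{-1}\subseteq B_r$ and $0<|h|\leq\delta$. Applying (a) to $xhx^{-1}$ with $n=\lfloor\delta/|h|\rfloor$ gives $|xhx^{-1}|\leq 2|h|/(L\delta)$. This proves (d). With $\delta=r/2$ it proves (b) for $|h|\leq r/2$, and for larger $h$ we have $|xhx^{-1}|\leq 2|h|$.

For (c), replace $a_1,a_2,\ldots$ by $b_1,b_2,\ldots$ in turn. The $i$th replacement moves the product by $|w^{-1}a_i^{-1}b_iw|$, where $w=a_{i+1}\cdots a_n$, and (b) applies.
\end{proof}

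\noindent For paths $\alpha,\beta$ we have
\begin{equation}\label{E:quotient}
(\alpha\beta^{-1})_\e(t)=\beta(t)\,\alpha_\e(t)\beta_\e(t)^{-1}\,\beta(t)^{-1}.
\end{equation}
So by (d) the paths in $G$ form a group under pointwise multiplication. By (a), every one-parameter subgroup $X$ is Lipschitz, and $\Lip(X)\leq L|X(1)|$ if $X([0,1])\subseteq B_r$.

\medskip

\noindent The next lemma is a linear form of the classical argument for uniqueness of square roots; compare \cite{R}.

\begin{lemma}\label{L:noinv}
If $g$ and $h$ are small, then $|h\cdot ghg^{-1}|\geq |h|/(L\Lambda)$.
\end{lemma}

\begin{proof}
Suppose $0<|h|\leq r/4$ and $(\Lambda+1)|g|\leq r/(8L)$. Choose $n$ with $r/8\leq n|h|\leq r/4$, and put $k:=ghg^{-1}$. By Lemma \ref{L:basic},
$$d(h^{-n},k^n)\leq\Lambda n|hk|, \qquad d(h^n,k^n)=|h^{-n}gh^ng^{-1}|\leq(\Lambda+1)|g|\leq n|h|/L.$$
The escape property gives $d(h^{-n},h^n)\geq 2n|h|/L$. Thus $\Lambda n|hk|\geq n|h|/L$.
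\end{proof}

\begin{ex}\label{X:scl}
Let $\Gamma$ be the commutator subgroup of a free group of rank two. Stable commutator length is conjugation invariant and homogeneous on $\Gamma$, and satisfies $\operatorname{scl}(gh)\leq\operatorname{scl}(g)+\operatorname{scl}(h)+\frac12$. By the theorem of Duncan and Howie, $\operatorname{scl}(g)\geq\frac12$ for $g\neq1$; see \cite{C} for all this. So $|g|:=\operatorname{scl}(g)+\frac12$ for $g\ne1$ defines a bi-invariant metric with $|g^n|\geq n|g|/2$. The group $L^1([0,1],\Gamma)$ is then complete and geodesic, and has the escape property. Take two functions supported on a set of measure $\delta$, with fixed noncommuting values there. Both functions and their commutator have size of order $\delta$, so the commutator estimate fails.
\end{ex}

\section{Straight Paths}

\noindent We first record the two properties of straight paths that will be used.

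\begin{lemma}\label{L:commute}
If $\alpha$, $\beta$ and $\alpha\beta^{-1}$ are straight, then
$$\int_\R d\big(\alpha_\e(t)\beta_\e(t),\beta_\e(t)\alpha_\e(t)\big)\,dt=o(\e).$$
\end{lemma}

\begin{proof}
Put $\gamma:=\alpha\beta^{-1}$. Let $a,b$ be the values of $\alpha_\e,\beta_\e$ at $t$, and let $a',b'$ be their values at $t+\e$. By \eqref{E:quotient}, $\gamma_\e(t)$ and $\gamma_\e(t+\e)$ are the conjugates by $\beta(t)$ of $ab^{-1}$ and $ba'b'^{-1}b^{-1}$. By Lemma \ref{L:basic} there is $C$ such that, for all $t$ and all sufficiently small $\e$,
$$d(ab^{-1},bab^{-2})\leq C\big(d(\gamma_\e(t),\gamma_\e(t+\e))+d(a,a')+d(b,b')\big).$$
Multiplying on the right by $b^2$ gives $d(ab,ba)\leq\Lambda\, d(ab^{-1},bab^{-2})$. Now integrate.
\end{proof}

\noindent For every $s\in\R$ we have
\begin{equation}\label{E:endpoint}
\gamma(0)^{-1}\gamma(1)=\prod_{j\in\Z}\gamma_\e(s+j\e),
\end{equation}
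where the factors are in increasing order and almost all are trivial. We often combine this with the fact that the average of $\sum_jf(s+j\e)$ over $s\in[0,\e]$ is $\e^{-1}\int f$.

\begin{lemma}\label{L:powers}
Let $\gamma$ be a straight path in a subgroup $G_0$, with $\gamma(0)=1$ and $\ell:=\Lip(\gamma)\leq r/4$. For each $M\geq1$, the point $\gamma(1)$ is a limit of products $h_1^M\cdots h_k^M$ with $h_j\in G_0$ and $\sum_j|h_j|\leq 2\ell/M$.
\end{lemma}

\begin{proof}
We have $\gamma_{M\e}(t)=\prod_{i=0}^{M-1}\gamma_\e(t+i\e)$. So straightness and Lemma \ref{L:basic}(c) give $\int d(\gamma_{M\e}(t),\gamma_\e(t)^M)\,dt=o(\e)$. Hence we can choose $s=s(\e)$ so that the elements $h_j:=\gamma_\e(s+jM\e)$ satisfy
$$\sum_jd\big(\gamma_{M\e}(s+jM\e),h_j^M\big)\to0\qquad(\e\to0).$$
By \eqref{E:endpoint} and Lemma \ref{L:basic}(c), $\prod_jh_j^M\to\gamma(1)$. Finally, $|h_j|\leq\ell\e$, and at most $1+(1+\e)/(M\e)$ of the $h_j$ are nontrivial.
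\end{proof}

\noindent We next show that the RNP forces straightness. We use it in the following form.

\begin{fact}[{\cite[Chapter 5]{BL}}]\label{F:rnp}
A uniformly bounded martingale with values in a Banach space with the RNP converges in $L^1$.
\end{fact}

\noindent Building a martingale from branching paths is an idea from metric embedding theory; see Ostrovskii \cite{O}. Compare also the theorem that the Heisenberg group does not embed in a space with the RNP \cite{CK}. Here the branching comes from the fact that one can pass from $1$ to $ab$ through either $a$ or $b$.

\begin{prop}\label{P:straight}
Let $H$ be a subgroup of $G$. Suppose some ball $H\cap B_\rho$ admits a bi-Lipschitz embedding $\Psi$ into a Banach space with the RNP. Then every path in $H$ is straight.
\end{prop}

\begin{proof}
After cutting the path $\gamma$ into finitely many pieces and reparametrizing, we may assume $\ell:=\Lip(\gamma)\leq\min(\rho,r/4)$. For an interval $I=[s,t]$, let $|I|$ be its length, let $I^-,I^+$ be its halves, and put $\gamma_I:=\gamma(s)^{-1}\gamma(t)$.

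Suppose $\gamma$ is not straight. By averaging, there is $\eta>0$ such that, for arbitrarily small $\e$, some partition of $\R$ into intervals $I$ of length $2\e$ has $\sum_Id(\gamma_{I^-},\gamma_{I^+})\geq2\eta$. Each term is at most $2\ell\e$.

We define finite partitions $P_0,Q_1,P_1,Q_2,\ldots$ of $[0,1]$, each refining the one before. Let $P_0:=\{[0,1]\}$. Given $P_{k-1}$, take one of the above partitions of $\R$, and let $\mathcal I_k$ consist of those of its intervals which lie in a member of $P_{k-1}$. If $\e$ is small enough, then
$$\sum_{I\in\mathcal I_k}d(\gamma_{I^-},\gamma_{I^+})\geq\eta.$$
Obtain $Q_k$ from $P_{k-1}$ by adding the endpoints of the members of $\mathcal I_k$. Obtain $P_k$ from $Q_k$ by bisecting these members.

Consider a random sequence of states $(x,y,I)$, with $x,y\in H$ and $I$ in the current partition, starting at $(1,1,[0,1])$.
\begin{itemize}
\item In passing from $P_{k-1}$ to $Q_k$, choose $J\in Q_k$ inside $I$ with probability $|J|/|I|$, and move to $(x\gamma_{[\min I,\min J]},y,J)$.
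\item In passing from $Q_k$ to $P_k$, stay put if $I\notin\mathcal I_k$. Otherwise put $a:=\gamma_{I^-}$ and $b:=\gamma_{I^+}$, and move with equal probabilities to one of
$$(x,y,I^-),\qquad(xa,y,I^+),\qquad(x,y,I^+),\qquad(x,by,I^-).$$
\end{itemize}
At each stage, a given interval $I$ occurs with probability $|I|$. Also $|x|+|y|\leq\ell(1-|I|)$ by induction. So we may give the state $(x,y,I)$ the value
$$\frac{\Psi(x\gamma_Iy)-\Psi(xy)}{|I|}.$$
The values are uniformly bounded, because $d(xy,x\gamma_Iy)\leq\Lambda\ell|I|$. They form a martingale. For the first kind of step this is a telescoping sum. For the second kind, the four states correspond to the segments of the two routes $xy,xay,xaby$ and $xy,xby,xaby$.

The values of the first and third of these four states differ in norm by
$$\frac{2}{|I|}\|\Psi(xay)-\Psi(xby)\|\geq\frac{c\,d(a,b)}{|I|},$$
where $c>0$ depends only on $\Lambda$ and $\Psi$. Thus the martingale increment from $Q_k$ to $P_k$ has $L^1$-norm at least $c\eta/4$ for every $k$. This contradicts Fact \ref{F:rnp}.
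\end{proof}

\section{The Nonstandard Hull of the Increments}

\noindent In this section we prove the commutator estimate. We need one fact from operator theory.

\begin{fact}[Gelfand \cite{Ge}]
If $T$ is an operator on a complex Banach space with spectrum $\{1\}$ and $\sup_{k\in\Z}\|T^k\|<\infty$, then $T=1$.
\end{fact}

\noindent The following consequence resembles Kato's criterion for holomorphic semigroups \cite{K}, but it needs no continuity assumption.

\begin{lemma}\label{L:operator}
For each $C\geq1$ there are integers $M,N\geq1$ with the following property. Let $T$ be an invertible operator on a real Banach space such that
$$\|T^k\|\leq C\quad\text{and}\quad\|v+T^kv\|\geq\|v\|/C$$
for all vectors $v$ and all integers $k$ with $|k|\leq N$. Then $\|T^M-1\|\leq\frac12$.
\end{lemma}

\begin{proof}
Let $M:=\lfloor\pi C\rfloor!$. If no $N$ works, take an internal counterexample with $N$ infinite and pass to the nonstandard hull of the Banach space. We get an operator $T$ satisfying both inequalities for all $k\in\Z$, with $T^M\neq1$. The inequalities persist in the complexification with norm $\|v+iw\|:=\sup_\theta\|v\cos\theta+w\sin\theta\|$.

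The spectrum of $T$ lies on the unit circle, so each of its points $\lambda$ is an approximate eigenvalue. Hence $|1+\lambda^k|\geq1/C$ for all $k$. It follows that $\lambda$ has finite order $m$, and $m\leq\pi C$, since some $m$th root of unity lies within $\pi/m$ of $-1$. So $T^M$ has spectrum $\{1\}$, and Gelfand's theorem gives a contradiction.
\end{proof}

\begin{thm}\label{T:gleason}
Suppose the subgroup $G_0$ has enough straight paths, with constant $L$. Then for all small $x,y\in G_0$:
\begin{enumerate}
\item[(G1)] $d(xy,yx)\lesssim|x||y|$;
\item[(G2)] there is $h\in G_0$ with $|h|\lesssim|x|$ and $d(h^2,x)\lesssim|x|^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a positive infinitesimal $\e$. Let $\Gamma_f$ be the group, under pointwise multiplication, of internal ${}^*$continuous maps $u:\R^*\to G_0^*$ which are trivial outside $[-1,1]^*$ and for which $\sup_t|u(t)|/\e$ is finite. Put
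$$\|u\|:=\st\Big(\frac1\e\int|u(t)|\,dt\Big).$$
This function is subadditive and symmetric. By Lemma \ref{L:basic}(b), $\mu:=\{u\mid\|u\|=0\}$ is a normal subgroup, and we form the hull $\hat\Gamma:=\Gamma_f/\mu$. For $\gamma\in\cP$, let $\dot\gamma\in\hat\Gamma$ be the class of $\gamma_\e$. Note that $\|\dot\gamma\|\leq\Lip(\gamma)$.

Let $V$ be the subgroup generated by the $\dot\gamma$. By Lemma \ref{L:commute} it is commutative, and we write it additively. The escape property gives $\|nv\|\geq n\|v\|/L$. Therefore $\|v\|':=\lim_n\|nv\|/n$ is a homogeneous norm on $V$ with $\|v\|/L\leq\|v\|'\leq\|v\|$. As in \cite{Po}, it extends to $V\otimes\mathbb Q$, whose completion is a real Banach space $\mathcal V$.

For $g\in G_0$ and $\gamma\in\cP$, the path $g\gamma g^{-1}$ lies in $\cP$ and has increments $g\gamma_\e g^{-1}$. So by Lemma \ref{L:basic}(d), conjugation defines a representation $\Pi$ of $G_0$ by bounded operators on $\mathcal V$. For small $g$, integrating the inequalities of Lemmas \ref{L:basic}(b) and \ref{L:noinv} gives
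$$\|\Pi(g)\|\leq C,\qquad\|v+\Pi(g)v\|'\geq\|v\|'/C\qquad(v\in\mathcal V),$$
with $C$ depending only on $L$. Let $M,N$ be given by Lemma \ref{L:operator}.

\medskip

\noindent\textit{Claim.} For small $h\in G_0$, we have $\|\Pi(h^M)-1\|\lesssim|h|$.

\medskip

Let $c>0$ be a constant such that $Nc$ is small. Suppose $0<|h|\leq c$, and put $J:=\lfloor c/|h|\rfloor$ and $S:=\Pi(h^M)$. Lemma \ref{L:operator} applies to $\Pi(h^j)$ for $0\leq j\leq J$, so $\|S^j-1\|\leq\frac12$ for these $j$. The average $A:=J^{-1}\sum_{j=0}^{J-1}S^j$ is therefore invertible, with $\|A^{-1}\|\leq2$. Since $JA(S-1)=S^J-1$, we get $\|S-1\|\leq1/J$. This proves the claim.

\medskip

Fix a small $y\in G_0$ and a path $\gamma\in\cP$ from $1$ to $y$ with $\Lip(\gamma)\leq L|y|$. Put $D(x):=d(y,xyx^{-1})$. Apply Lemma \ref{L:basic}(c) to the product \eqref{E:endpoint} and its conjugate by $x$, average over $s$, and take standard parts. This gives $D(x)\leq\Lambda\|\Pi(x)\dot\gamma-\dot\gamma\|$ for $x\in G_0$. By the claim,
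$$D(h^M)\lesssim|h||y|\qquad\text{for small }h\in G_0.$$
By Lemma \ref{L:basic}(b), $D(x_1\cdots x_k)\leq\Lambda\sum_jD(x_j)$ whenever $\sum_j|x_j|\leq r/4$. By Lemma \ref{L:powers}, each small $x\in G_0$ is a limit of products $h_1^M\cdots h_k^M$ with $\sum_j|h_j^M|\leq M\sum_j|h_j|\leq2L|x|$. As $D$ is continuous, $D(x)\lesssim|x||y|$. Since $d(xy,yx)=D(x^{-1})$, this proves (G1).

By (G1) and Lemma \ref{L:basic}(c), if $\sum_i|a_i|$ is small and $\sigma$ is a permutation, then
\begin{equation}\label{E:reorder}
d(a_1\cdots a_n,a_{\sigma(1)}\cdots a_{\sigma(n)})\lesssim\sum|a_i||a_j|,
\end{equation}
the sum being over the pairs whose order is reversed. For small $x\neq1$, use Lemma \ref{L:powers} to find $h_j\in G_0$ with $\sum_j|h_j|\leq L|x|$ and $d(h_1^2\cdots h_k^2,x)\leq|x|^2$. By \eqref{E:reorder}, $h:=h_1\cdots h_k$ satisfies (G2).
\end{proof}

\noindent Note that the constants in Theorem \ref{T:gleason} do not depend on any dimension, or on the rate of convergence in the definition of straightness.

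\section{Lipschitz Multiplication in Locally Convex Spaces}

\noindent In this section $E$ is a sequentially complete locally convex space, and $p,q$ denote continuous seminorms. As in \cite{Go}, a map $f$ is \textbf{locally Lipschitz} if for each point $z_0$ of its domain and each $p$ there is $q$ such that $p(f(z)-f(z'))\leq q(z-z')$ whenever $q(z-z_0)<1$ and $q(z'-z_0)<1$. Every $C^1$ map is locally Lipschitz. The following theorem is a locally convex relative of Birkhoff's results for Banach spaces \cite{B}.

\begin{thm}\label{T:smooth}
Let $U\subseteq E$ be a circular, convex, open $0$-neighborhood carrying a topological local group structure with identity $0$ and locally Lipschitz product $*$. Suppose that:
\begin{enumerate}
\item[(i)] $tx*sx$ is defined and equals $(t+s)x$ for $x\in U$ and $|t|,|s|,|t+s|\leq1$;
\item[(ii)] $2^n(2^{-n}x*2^{-n}y)\to x+y$ for all $x,y\in E$.
\end{enumerate}
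Then $*$ is smooth near $(0,0)$. Thus $E$ is a locally exponential Lie algebra.
\end{thm}

\begin{proof}
Choose a circular, convex, open $0$-neighborhood $W$ such that all products of at most eight elements of $W$ are defined and lie in $\frac12U$. By (i), $x^{-1}=-x$. Also by (i) and continuity, every continuous local one-parameter group $[-1,1]\to\frac12U$ is linear.

Fix $x_0\in W$ and let $S:=[-1,1]x_0$. An estimate such as $f=O(|y||z|)$ will mean that for every $p$ there is $q$ with $p(f)\leq q(y)q(z)$, provided that the variables $x,x'$ are within $q$-distance $1$ of a common point of $S$ and the other variables lie in the open unit ball of $q$. Since $S$ is compact, local Lipschitz estimates hold uniformly in this sense.

\medskip

\noindent\textit{Step 1: conjugation.} For $x,y\in W$ the curve $t\mapsto x*ty*(-x)$ is a local one-parameter group, and hence linear. So $y\mapsto x*y*(-x)$ extends to a homogeneous map $\Ad(x):E\to E$. This map is continuous and locally preserves $*$, so it is linear by (ii). We have $\Ad(x*x')=\Ad(x)\Ad(x')$ whenever $x,x',x*x'\in W$. The Lipschitz property and homogeneity in $y$ give
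\begin{equation}\label{E:Ad}
\Ad(x)y=O(|y|),\qquad\Ad(x)y-\Ad(x')y=O(|x-x'||y|).
\end{equation}

\medskip

\noindent\textit{Step 2: second order estimates.} Since $y*z=(\Ad(y)z)*y$, we have $y*z-z*y=O(|y||z|)$. Interchanging the middle factors of $\frac y2*\frac y2*\frac z2*\frac z2$ therefore gives $y*z-2(\frac y2*\frac z2)=O(|y||z|)$. Apply this to $2^{-n}y$ and $2^{-n}z$, multiply by $2^n$, sum over $n$, and use (ii). The result is
\begin{equation}\label{E:sum}
y*z=y+z+O(|y||z|).
\end{equation}
Similarly, $(\Ad(y)-1)z-2(\Ad(\frac y2)-1)z=(\Ad(\frac y2)-1)^2z=O(|y|^2|z|)$. So $[y,z]:=\lim_n2^n(\Ad(2^{-n}y)z-z)$ exists, and
\begin{equation}\label{E:bracket}
[y,z]=O(|y||z|),\qquad\Ad(y)z=z+[y,z]+O(|y|^2|z|).
\end{equation}
For fixed $y,y',z$, \eqref{E:Ad} and \eqref{E:sum} give $\Ad(t(y+y'))z=\Ad(ty)\Ad(ty')z+O(t^2)$. So the bracket is additive in $y$, and hence continuous and bilinear.

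\medskip

\noindent\textit{Step 3: smoothness of $\Ad$.} Put $F(x,y):=(-x)*(x+y)$, so that $F(x,y)=O(|y|)$. Writing $x+y$ as a square, we get $F(x,y)=(\Ad(-\frac x2)F')*F'$, where $F':=F(\frac x2,\frac y2)$. By \eqref{E:sum},
$$F(x,y)=\big(1+\Ad(-\tfrac x2)\big)F(\tfrac x2,\tfrac y2)+R(x,y),\qquad R(x,y)=O(|y|^2).$$
Let $A_k:=2^{-k}\sum_{j=0}^{2^k-1}\Ad(-j2^{-k}x)$. Iteration gives
$$F(x,y)=2^nA_nF(2^{-n}x,2^{-n}y)+\sum_{k=0}^{n-1}2^kA_kR(2^{-k}x,2^{-k}y).$$
The estimate $A_ky=O(|y|)$ is uniform in $k$, and $2^nF(2^{-n}x,2^{-n}y)\to y$ by (ii). Therefore
\begin{equation}\label{E:F}
F(x,y)=\kappa(x)y+O(|y|^2),\qquad\text{where }\kappa(x)y:=\int_0^1\Ad(-sx)y\,ds.
\end{equation}
Since $\Ad(x+y)=\Ad(x)\Ad(F(x,y))$, it follows from \eqref{E:bracket} that $x\mapsto\Ad(x)z$ has derivative $\Ad(x)[\kappa(x)y,z]$ in the direction $y$. Here $x_0\in W$ was arbitrary. By induction on the order of differentiability, $\Ad(x)z$ and $\kappa(x)z$ are smooth on $W\times E$.

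\medskip

\noindent\textit{Step 4: inverting $\kappa$.} Put $\Phi(x,u):=x*u-x$. Then $\Phi(x,u)=O(|u|)$, and $\Phi(x,\cdot)$ and $F(x,\cdot)$ are mutually inverse near $0$. Insert \eqref{E:F} in $ty=\Phi(x,F(x,ty))$ and let $t\to0$. This shows that for every $p$ there is $q$ with $p(y)\leq q(\kappa(x)y)$ for all $y$ and all $x$ near $S$.

Inserting \eqref{E:F} in $u=F(x,\Phi(x,u))$ gives $u=\kappa(x)\Phi(x,u)+O(|u|^2)$. So $n\Phi(x,u/n)$ is a Cauchy sequence, and $\kappa(x)$ maps its limit to $u$. Thus $\kappa(x)$ is bijective, $\kappa(x)^{-1}u=O(|u|)$, and
\begin{equation}\label{E:right}
x*u=x+\kappa(x)^{-1}u+O(|u|^2).
\end{equation}
The identity $\kappa(x')^{-1}-\kappa(x)^{-1}=\kappa(x')^{-1}(\kappa(x)-\kappa(x'))\kappa(x)^{-1}$ now shows that $\kappa(x)^{-1}u$ is continuous on $W\times E$, then that it is $C^1$, and by induction that it is smooth.

\medskip

\noindent\textit{Step 5: smoothness of $*$.} For $x,y,x*y\in W$ and $a,b$ near $0$, we have
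$$(x+a)*(y+b)=(x*y)*\big(\Ad(-y)F(x,a)\big)*F(y,b).$$
By \eqref{E:sum}, \eqref{E:F} and \eqref{E:right}, the derivative of $*$ at $(x,y)$ in the direction $(a,b)$ is
$$\kappa(x*y)^{-1}\big(\Ad(-y)\kappa(x)a+\kappa(y)b\big).$$
A last induction shows that $*$ is smooth there.
\end{proof}

\begin{rmk}
In \cite{Go} the multiplication is assumed to be uniformly smooth at finite points, so that it induces a smooth map on the hull. Uniform differentiability at finite points already makes the induced map $C^1$, and hulls are complete. So by Theorem \ref{T:smooth}, the conditions on higher derivatives are not needed for the hull to be locally exponential.
\end{rmk}

\section{Recognizing Banach-Lie Groups}

\noindent The next proposition follows the construction of a Lie algebra from a Gleason metric in \cite{T}, with completeness in place of local compactness. The passage from square roots to one-parameter subgroups goes back to Chevalley; see \cite{E2,R}.

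\begin{prop}\label{P:lie}
Let $G$ be a complete metric group with the escape property in which \textup{(G1)} and \textup{(G2)} hold near $1$. Then $G$ is a Banach-Lie group.
\end{prop}

\begin{proof}
Here all constants may also depend on those in (G1) and (G2).

\medskip

\noindent\textit{Step 1: roots.} Let $g$ be small, and put $h_0:=1$. Given $h_k$, let $e_k:=h_k^{-2}g$. Choose $u_k$ with $|u_k|\lesssim|e_k|$ and $d(u_k^2,e_k)\lesssim|e_k|^2$, and put $h_{k+1}:=h_ku_k$. By \eqref{E:reorder},
$$|e_{k+1}|=d\big((h_ku_k)^2,h_k^2e_k\big)\lesssim(|h_k|+|e_k|)|e_k|.$$
By induction, $|e_k|\leq2^{-k}|g|$ and $|h_k|\lesssim|g|$. So $h_k$ converges to a square root $h$ of $g$ with $|h|\leq C|g|$, for a constant $C$.

Starting from a small $g_0=g$, choose such square roots $g_{n+1}$ of $g_n$ successively. If $2^n|g_n|\leq L|g|$, then $2^{n+1}|g_{n+1}|\leq2CL|g|\leq1/L$, and the escape property improves this to $2^{n+1}|g_{n+1}|\leq L|g|$. So the construction continues forever. The assignment $2^{-n}\mapsto g_n$ defines a Lipschitz homomorphism on the dyadic rationals. By completeness it extends to a one-parameter subgroup $X$ with $X(1)=g$ and $\Lip(X)\leq L|g|$.

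\medskip

\noindent\textit{Step 2: the linear structure.} Let $\g$ be the set of one-parameter subgroups. Put $(sX)(t):=X(st)$ and $\|X\|:=\Lip(X)$. By subadditivity, $\|X\|=\lim_{t\to0}|X(t)|/|t|$. Let $\mathcal T$ be the group of sequences $(a_n)$ in $G$ with $|a_n|=O(2^{-n})$, modulo those with $|a_n|=o(2^{-n})$. It is commutative by (G1). The map $X\mapsto(X(2^{-n}))_n$ from $\g$ to $\mathcal T$ is injective by Lemma \ref{L:basic}(c).

Its image is a subgroup. Indeed, given $X,Y\in\g$, put $c_n:=X(2^{-n})Y(2^{-n})$. Then $d(c_{n+1}^2,c_n)=O(4^{-n})$. By Lemma \ref{L:basic}(c), for large $k$ the limit $z_k:=\lim_nc_n^{2^{n-k}}$ exists, and
\begin{equation}\label{E:trotter}
d(z_k,c_k)=O(4^{-k}).
\end{equation}
Moreover $z_{k+1}^2=z_k$ and $|z_k|\leq2^{-k}(\|X\|+\|Y\|)$. So $z_k=Z(2^{-k})$ for some $Z\in\g$, and $X+Y:=Z$ represents the product in $\mathcal T$.

Thus $\g$ is a commutative group, with $\|X+Y\|\leq\|X\|+\|Y\|$, $(s+s')X=sX+s'X$ and $\|sX\|=|s|\|X\|$. In particular it is torsion-free. So $s(X+Y)=sX+sY$ for rational $s$, and by continuity for all $s$. Hence $\g$ is a normed space, and
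$$\|X-Y\|=\lim_n2^nd(X(2^{-n}),Y(2^{-n})).$$

\medskip

\noindent\textit{Step 3: the chart.} Suppose $n|a|$ and $n|b|$ are small, and put $e:=a^{-1}b$. By \eqref{E:reorder}, $d(b^n,a^ne^n)\lesssim n^2|a||e|$. Since $n|e|/L\leq|e^n|\leq n|e|$, we get
$$n\,d(a,b)\lesssim d(a^n,b^n)\lesssim n\,d(a,b).$$
So $\exp X:=X(1)$ is bi-Lipschitz on a ball around $0$ in $\g$. By Step 1, it maps each sufficiently small open ball $U$ around $0$ onto an open neighborhood of $1$. As $G$ is complete, so is $\g$.

Transport the multiplication to $U$. It is Lipschitz by Lemma \ref{L:basic}(c). Condition (i) of Theorem \ref{T:smooth} is clear, and (ii) follows from \eqref{E:trotter}. So the multiplication is smooth near $(0,0)$. Inversion is $X\mapsto-X$. Conjugation by any $g\in G$ is given near $0$ by $X\mapsto gXg^{-1}$, which is linear and bounded by Lemma \ref{L:basic}(d). By the local description of Lie groups \cite[Theorem II.2.1]{N}, the translates of this chart make $G$ a Lie group modeled on $\g$.
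\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose $G$ has a metric as in the statement. By Theorem \ref{T:gleason}, (G1) and (G2) hold in a dense subgroup. They pass to $G$ by approximation, with different constants, and Proposition \ref{P:lie} applies.

Conversely, let $G$ be a Banach-Lie group. Give it the left-invariant Finsler metric defined by a norm on its Lie algebra, truncated at $1$. Then $\exp$ is bi-Lipschitz near $0$, so the metric is complete and has the escape property (compare \cite{ADM}). Let $\cP$ consist of the paths which are smooth on $[0,1]$. These are straight, and they include the paths $t\mapsto\exp(tx)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{C:local} and \ref{C:rnp}]
For the first, let $\cP$ be the set of paths which lie in some member of $\cH$. It is a group because $\cH$ is directed, and its members are straight by Proposition \ref{P:straight}. Parametrizing the paths in (3) at constant speed, we see that $\bigcup\cH$ has enough straight paths.

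In the second, sufficiently small closed balls of $G$ are complete, so $G$ is complete. Line segments in the chart give (3) for $\cH=\{G\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ops}]
In a Banach-Lie group, any metric with the escape property is bi-Lipschitz equivalent near $1$ to a Finsler metric \cite{R}. So (1) and (2) are necessary.

Conversely, let $\cP$ be generated by the constant paths and the restrictions to $[0,1]$ of one-parameter subgroups. By (1), applied to $W=B_r$, each $g$ near $1$ is joined to $1$ by a member of $\cP$ with Lipschitz constant at most $L|g|$. It remains to see that every $\gamma\in\cP$ is straight.

We can write $\gamma(t)=gX_1(t)\cdots X_k(t)$ with one-parameter subgroups $X_i$. For fixed $t\in(0,1)$ there are conjugates $Y_i$ of the $X_i$ such that $\gamma_\e(t)=Y_1(\e)\cdots Y_k(\e)$ for all $\e\leq1-t$. By (2) and Lemma \ref{L:basic}(c),
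$$d\big(\gamma_\e(t),\gamma_\e(t+\e)\big)=d\big(\gamma_\e(t)^2,\gamma_{2\e}(t)\big)=o(\e).$$
The left side is at most $2\e\Lip(\gamma)$, so dominated convergence finishes the proof.
\end{proof}

\noindent Since the constants in Theorem \ref{T:gleason} depend only on $L$, we also get a hull construction which requires no bound on any bracket or derivative.

\begin{cor}
Let $H$ be an internal metric group which, internally, has the escape property and enough straight paths, with a standard constant $L$. Let $H_f$ be the subgroup generated by $B_{r/4}$, and let $\mu_H$ be the set of $h\in H$ with $|h|$ infinitesimal. Then $\hat H:=H_f/\mu_H$, with the metric $\st d$, is a Banach-Lie group.
\end{cor}

\begin{proof}
By Lemma \ref{L:basic}(b), $\mu_H$ is normal in $H_f$ and $\hat H$ is a metric group. It is complete by saturation, and it has the escape property with constant $2L$. By transfer of Theorem \ref{T:gleason}, $H$ satisfies (G1) and (G2) with standard constants, and so does $\hat H$. Apply Proposition \ref{P:lie}.
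\end{proof}

\section{A Counterexample Modeled on $L^1$}

\noindent We now prove Theorem \ref{T:L1}. The group will be a variant of Hofmann's well-known group of integer-valued integrable functions. The use of a Lipschitz section follows Aharoni and Lindenstrauss \cite{AL}, and the last step is Pe{\l}czy\'nski's decomposition method.

\medskip

\noindent Write $X\approx Y$ for bi-Lipschitz equivalence, and call $Y$ a \textit{factor} of $X$ if $X\approx Y\times Z$ for some $Z$. Suppose $f:X\to Y$ is a Lipschitz homomorphism of commutative metric groups with a Lipschitz right inverse $s$, not necessarily additive. Then $(k,y)\mapsto k+s(y)$ shows that $X\approx\ker f\times Y$. So both $\ker f$ and $Y$ are factors of $X$.

\medskip

\noindent Let $\Omega:=[0,1]^\N$, with product measure and coordinates $\omega_0,\omega_1,\ldots$. Let $A$ be $\R$ or $\T:=\R/\Z$, and let $\|f\|_1$ be the integral of the distance from $f$ to $0$. Let $L_n(A)$ be the subgroup of $L^1(\Omega,A)$ consisting of the functions of $\omega_0,\ldots,\omega_n$. Put
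$$|f|:=\|f\|_1+\sum_{n\geq0}2^n\dist(f,L_n(A)),\qquad B(A):=\{f\mid|f|<\infty\}.$$
Then $B(\R)$ is a Banach space, and $|f|\leq2^m\|f\|_1$ for $f\in L_m(A)$. Reduction modulo $1$ is a Lipschitz homomorphism $B(\R)\to B(\T)$. We let $K$ be its kernel, the group of integer-valued members of $B(\R)$.

\medskip

\noindent Fix a measure-preserving map $\phi:[0,1]\to[0,1]^\N$ and define
$$(P_nf)(\omega):=f(\omega_0,\ldots,\omega_n,\phi(\omega_{n+1})).$$
Each $P_n$ is a homomorphism into $L_{n+1}(A)$ which preserves $\|\cdot\|_1$ and fixes $L_n(A)$ pointwise. Hence $\|P_nf-f\|_1\leq2\dist(f,L_n(A))$. Put $\Delta_0:=P_0$ and $\Delta_n:=P_n-P_{n-1}$. For $f\in B(A)$ we get
\begin{equation}\label{E:decomp}
f=\sum_n\Delta_nf,\qquad\Delta_nf\in L_{n+1}(A),\qquad\sum_n2^n\|\Delta_nf\|_1\leq6|f|.
\end{equation}

\begin{lemma}\label{L:section}
The map $B(\R)\to B(\T)$ has a Lipschitz right inverse.
\end{lemma}

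\begin{proof}
For $a\in\T$ let $\{a\}\in[0,1)$ be its representative. If $a,b\in\T$ are at distance $\delta$, then
$$\int_0^1\big|\{a+u\}-\{b+u\}\big|\,du=2\delta(1-\delta)\leq2\delta.$$
For $f\in L_{n+1}(\T)$ put $s_n(f):=\{f+\omega_{n+2}\}-\omega_{n+2}\in L_{n+2}(\R)$. This is a lift of $f$, and $s_n(0)=0$. Integrating first in $\omega_{n+2}$ gives
$$|s_n(f)-s_n(f')|\leq2^{n+3}\|f-f'\|_1.$$
By \eqref{E:decomp}, the series $s(f):=\sum_ns_n(\Delta_nf)$ converges in $B(\R)$ and lifts $f$. Since the $\Delta_n$ are homomorphisms, $s$ is $48$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:L1}]
Write $L^1$ for $L^1[0,1]$. By Lemma \ref{L:section}, $K$ is a factor of $B(\R)$. The $\ell^1$-sum of the spaces $L_{n+1}(\R)$ is isometric to $L^1$. The map $(f_n)\mapsto\sum_n2^{-n}f_n$ from this sum to $B(\R)$ is bounded, and by \eqref{E:decomp} it has the bounded right inverse $f\mapsto(2^n\Delta_nf)_n$. So $K$ is a factor of $L^1$.

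Conditional expectation given $\omega_0$ is a Lipschitz homomorphism from $K$ to $L_0(\R)=L^1$. It has the right inverse $f\mapsto\lfloor f+\omega_1\rfloor$. This map is Lipschitz, because $\int_0^1|\lfloor a+u\rfloor-\lfloor b+u\rfloor|\,du=|a-b|$. So $L^1$ is a factor of $K$.

Cutting the range of $\omega_0$ in half shows that $K\approx K\times K$ and $L^1\approx L^1\times L^1$. Now $K\approx L^1\times Z$ for some $Z$, so $K\approx L^1\times L^1\times Z\approx L^1\times K$. In the same way, $L^1\approx K\times L^1$. Hence $K\approx L^1$.

As $K$ is a subgroup of a Banach space, $|ng|=n|g|$. Finally, an integer-valued function which is divisible by every positive integer is zero. So $K$ has no nontrivial one-parameter subgroup.
\end{proof}

\noindent We have not been able to settle the following two questions.

\begin{question}
Does condition (2) of Corollary \ref{C:ops} follow from the other hypotheses? The group of Example \ref{X:scl} does not decide this, since it fails condition (1).
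\end{question}

\begin{question}
For which Banach spaces does the conclusion of Corollary \ref{C:rnp} hold? Does it hold for every space containing no bi-Lipschitz copy of the unit ball of $L^1$?
\end{question}

\end{document}
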